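\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\oB}{\overline{B}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\Gr}{\text{\rm Gr}}
\newcommand{\DR}{\text{\rm DR}}
\newcommand{\Lie}{\text{\rm Lie}}
\newcommand{\Sing}{\text{\rm Sing}\,}
\newcommand{\Supp}{\text{\rm Supp}\,}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}

\begin{document}
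\title[Jumping coefficients and roots of the $b$-function]
{Jumping coefficients and roots of the $b$-function\\
of a non-isolated hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of M.~Saito, a root $\alpha<1$ of the $b$-function
$b_f(-s)$ of an Euler-homogeneous function is a jumping coefficient if
the multiplier ideal at $\alpha$ is cosupported at a point.
We extend this to all the roots of the reduced $b$-function, and to the
case where the locus on which the minimal exponent is less than $\alpha$
has any dimension $d$, assuming that $f$ is trivial or conical along its
strata. Then $\alpha+k$ is a microlocal jumping coefficient for some
integer $0\le k\le d$, and this bound is optimal for every $d$.
It follows that the pole order and Hodge filtrations on the top Milnor
cohomology differ by at most $d$ steps. When the cosupport is a point, we
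also find the exact condition which replaces Euler-homogeneity.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Let $f$ be a non-constant holomorphic function on a connected complex
manifold $X$ of dimension $n$, let $D$ be its divisor, and let $x\in D$.
By L.~Ein, R.~Lazarsfeld, K.E.~Smith and D.~Varolin \cite{ELSV}, the
jumping coefficients in $(0,1]$ of the multiplier ideals
$\cJ(X,\alpha D)$ at $x$ are roots of $b_{f,x}(-s)$, where $b_{f,x}$ is
the local $b$-function. In the other direction, M.~Saito
\cite[Theorem~1]{S07} proved that a root $\alpha\in(0,1)$ of
$b_{f,x}(-s)$ is a jumping coefficient at $x$ under two conditions:

\smallskip\noindent
$(a)$ There is a holomorphic vector field $\xi$ near $x$ with $\xi f=f$.

\noindent
$(b)$ The log canonical threshold of $f$ exceeds $\alpha$ at all
$y\ne x$ near $x$.

\smallskip\noindent
Condition $(b)$ is restrictive for non-isolated singularities, and
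without it the conclusion fails even for hyperplane arrangements
\cite[3.4]{S07}. The purpose of this paper is to find what takes the
place of this theorem when $(b)$ and the restriction $\alpha<1$ are
removed.

Put $\tb_{f,y}(s)=b_{f,y}(s)/(s+1)$ for $y\in D$. The smallest root
$\ta_{f,y}$ of $\tb_{f,y}(-s)$ is the minimal exponent; it is $+\infty$
if $D$ is smooth and reduced at $y$. To treat $\alpha\ge1$ we use the
microlocal $V$-filtration $\tV$ on $\cO_X$, whose members are also known
as higher multiplier ideals, see \cite{S94}, \cite{S16}, \cite{SY} and
1.1 below. We have $\tV^{>\alpha}\cO_X=\cJ(X,\alpha D)$ for
$0<\alpha<1$. A number $\gamma$ is a {\it microlocal jumping
coefficient} at $x$ if $\Gr_{\tV}^{\gamma}\cO_{X,x}\ne0$. The Jacobian
ideal $(\partial f)$ satisfies
$(\partial f)\tV^{\gamma-1}\subset\tV^{\gamma}$, and we call $\gamma$
{\it primitive} if
$$
\tV^{\gamma}\cO_{X,x}\ne
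\tV^{>\gamma}\cO_{X,x}+(\partial f)\,\tV^{\gamma-1}\cO_{X,x}.
$$
For $\gamma<1$ both notions are that of a usual jumping coefficient.
Consider the closed analytic subsets
$$
\Sigma_{\alpha}=\{y\in D:\ta_{f,y}<\alpha\},\qquad
R_{\alpha}=\{y\in D:\tb_{f,y}(-\alpha)=0\}.
$$
For $\alpha\le1$, $\Sigma_\alpha$ is the locus where $(X,\alpha D)$ is
not log canonical. We put $d=\dim_x\Sigma_\alpha$, with $d=0$ if
$x\notin\Sigma_\alpha$. Instead of $(b)$ we use the following condition
(see 1.3 for the definitions):

\smallskip\noindent
$(c)$ Near $x$, the set $\Sigma_\alpha\setminus\{x\}$ is covered by
finitely many locally closed submanifolds, along each of which $f$ is
locally trivial or locally conical.

\msn
{\bf Theorem~1.}
{\it Let $\alpha$ be any root of $\tb_{f,x}(-s)$, and put
$e=\dim_xR_\alpha$. Assume $(a)$ and $(c)$. Then $\alpha+k$ is a
primitive microlocal jumping coefficient at $x$ for some integer $k$ with
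$$
0\le k\le\max(d-e,0).
$$
In particular, $\alpha$ itself is such a coefficient if $d\le e$.}

\medskip
Under $(b)$ we have $\Sigma_\alpha\subset\{x\}$, so that $(c)$ is empty
and $d=0$. This case is Saito's theorem. Conditions $(a)$ and $(c)$ hold
for {\it all} $\alpha$ and $x$ if $D$ is locally conical along a
stratification in the sense of \cite{S07}, and also if $D$ is strongly
Euler-homogeneous and its logarithmic stratification is locally finite.
This includes all locally quasi-homogeneous divisors, and in particular
all hyperplane arrangements. The bound does not involve $n$, and it
cannot be improved (see 5.1--2):

\msn
{\bf Proposition~1.}
{\it For any integers $n>d>e\ge0$, there are a polynomial $f$ in $n$
variables and a root $\alpha\in(0,1)$ of $\tb_{f,0}(-s)$ satisfying
$(a)$ and $(c)$, with $\dim_0\Sigma_\alpha=d$ and $\dim_0R_\alpha=e$,
such that $\alpha+k$ is not a microlocal jumping coefficient for any
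integer $k<d-e$. We can take $f$ reduced if $n\ge d+2$.}

\medskip
Theorem~1 comes from a comparison of two filtrations on the vanishing
cycle $\cD_X$-modules $M^\alpha=\Gr_V^\alpha\tB_f$, see 1.1. The Hodge
filtration $F$ determines the jumping coefficients, and the filtration
$G$ determines the $b$-function. The inclusion
$\cD_XF_0M^\alpha\subset G_0M^\alpha$ holds by definition. We prove an
inclusion in the opposite direction (see 3.4):

\msn
{\bf Theorem~2.}
{\it Let $\alpha\in\bQ_{>0}$, and assume $(a)$ and $(c)$. Then we have
near $x$
$$
G_0M^\alpha\subset\cD_XF_dM^\alpha.
$$
More generally, for $0\le k\le d$, the inclusion
$G_0M^\alpha\subset\cD_XF_kM^\alpha$ holds near $x$ outside an analytic
subset of dimension $<d-k$.}

\medskip
In \cite[Theorem~2]{S07} roots of the $b$-function are detected by a
filtration $\tP$ on the cohomology of the Milnor fiber $F_x$, which
contains the Hodge filtration $F$. We get an upper bound for it:

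\msn
{\bf Corollary~1.}
{\it With the assumptions of Theorem~$2$ and $n\ge2$, we have
$$
\tP^{\,p}H^{n-1}(F_x,\bC)_\lambda\subset F^{p-d}H^{n-1}(F_x,\bC)_\lambda
\quad\text{for}\quad p=[n-\alpha],\ \lambda=\exp(-2\pi i\alpha).
$$}

For example, let $f$ define a reduced hypersurface $Z\subset\bP^{n-1}$
which is locally conical along a stratification, and put
$\sigma=\dim\Sing Z$. Then $\tP$ is the pole order filtration $P$
\cite[4.9]{S07}, and we get $F^p\subset P^p\subset F^{p-\sigma-1}$ on
$H^{n-1}(F_0,\bC)$ for all $p$. For $Z$ smooth ($\sigma=-1$) this is the
equality $F=P$ which goes back to Griffiths \cite{Gr}.

Under the analogue of $(b)$ for the minimal exponent, we can say exactly
how much of $(a)$ is needed. Let $\nu_\beta$ be the length of the
$\cD_{X,x}$-module $\Gr^G_0M^\beta_x$, so that $\beta$ is a root of
$\tb_{f,x}(-s)$ if and only if $\nu_\beta>0$. Put
$\mu_\beta=\dim\Gr_{\tV}^\beta(\cO_{X,x}/(\partial f))$.

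\msn
{\bf Theorem~3.}
{\it Let $\alpha\in\bQ_{>0}$, and assume $\alpha<\ta_{f,y}$ for all
$y\in D\setminus\{x\}$ near $x$. Then $\nu_\beta=\mu_\beta$ for all
$\beta\le\alpha$ if and only if
$$
f\in(\partial f)+\tV^{>\alpha+1}\cO_{X,x}.
\leqno(0.1)
$$
In this case the roots $\le\alpha$ of $\tb_{f,x}(-s)$ are simple, and
they are exactly the numbers $\le\alpha$ at which $\tV$ jumps on
$\cO_{X,x}/(\partial f)$.}

\medskip
For isolated singularities, Theorem~3 is essentially a consequence of
the work of Malgrange \cite{Ma}, Varchenko \cite{Va}, and Scherk and
Steenbrink \cite{SS}. For general $f$, the implication from jumps to
roots has been extended beyond $(0,1]$, in a range governed by the
minimal exponent, by Musta\c{t}\u{a} and Popa \cite{MP} and by Davis,
L\H{o}rincz and Yang \cite[Theorem~1.5]{DLY}. Closer to Theorem~2,
L\H{o}rincz and Yang \cite{LY} bound the Hodge level of $gf^{-\alpha}$,
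with no homogeneity assumption, by a sum of multiplicities of roots
$<\alpha$ of certain $b$-functions. That bound increases with the number
of such roots, whereas ours depends only on a dimension. For cones over
projective hypersurfaces with isolated singularities, the Hodge and pole
order filtrations are studied in \cite{DS}, \cite{S16b}.

The idea of the proof is as follows. To extract the component of $f^s$
in $M^\alpha$ one applies a polynomial in $s$, and a priori this raises
the Hodge level by its degree. We interpret the problem as the vanishing
of a local cohomology class supported on $\Sigma_\alpha$. We then show
that the dimension of its support can be lowered by one at the cost of a
single step of the Hodge filtration, whatever the degree of the
polynomial. The use of contractions with local Euler vector fields is
familiar from \cite{CNM}. The weight estimate in 2.3 is a local form of
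the Kodaira--Saito vanishing theorem, and is related to the acyclicity
results of \cite{CD}. Condition $(c)$ cannot be omitted. We do not know
whether it can be weakened to strong Euler-homogeneity alone, see 5.3.

Sect.~1 contains the definitions and the results which we quote.
Sect.~2 proves two lemmas on the local cohomology of Hodge modules.
Theorems~1 and 2 and Corollary~1 are proved in Sect.~3, Theorem~3 in
Sect.~4, and Proposition~1 in Sect.~5.

\sect{1. Microlocal $V$-filtration}
{\bf 1.1.~The filtrations $F$, $G$ and $V$.}
All assertions are local, and we shrink $X$ when necessary. Write
$\tau=\partial_t$ and $E=\partial_tt=-s$. Let
$$
\tB_f=\cO_X[\tau,\tau^{-1}]\delta\ \supset\ \cB_f=\cO_X[\tau]\delta,
$$
where $\delta=\delta(t-f)$. A vector field $\eta$ on $X$ and the operator
$E$ act by
$$
\aligned
\eta(g\tau^j\delta)&=(\eta g)\tau^j\delta-(\eta f)g\tau^{j+1}\delta,\\
E(g\tau^j\delta)&=fg\tau^{j+1}\delta-jg\tau^j\delta,
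\endaligned
\leqno(1.1.1)
$$
and $E$, $\tau$ are $\cD_X$-linear. Put
$$
F_p\tB_f=\textstyle\bigoplus_{j\le p}\cO_X\tau^j\delta,\qquad
G_p\tB_f=\cD_X[E]\,F_p\tB_f.
$$
We use the following facts from \cite{S94}; see also
\cite[1.1, 1.5, 2.1]{MSS}. The microlocal $V$-filtration is an
exhaustive decreasing filtration of $\tB_f$ by $\cD_X[E]$-submodules,
indexed discretely by $\bQ$. It satisfies
$\tau^jV^\alpha=V^{\alpha-j}$ for $j\in\bZ$, and
$F_0\tB_f\subset V^{>0}\tB_f$. The $\cO_X$-modules
$F_p(\tB_f/V^\alpha\tB_f)$ are coherent, and the support of
$F_0(\tB_f/V^\alpha\tB_f)$ is $\Sigma_\alpha$. The operator $E-\alpha$
is nilpotent on
$$
M^\alpha:=\Gr_V^\alpha\tB_f.
$$
We give $M^\alpha$ the induced filtrations $F$, $G$. Up to a shift of
$F$, $(M^\alpha,F)$ is the $\exp(-2\pi i\alpha)$-eigenspace of the
filtered $\cD_X$-module underlying the mixed Hodge module of vanishing
cycles. The polynomial $\tb_{f,y}(s)$ is the minimal polynomial of $s$
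on $\Gr^G_0\tB_{f,y}$. So the multiplicity of $\alpha$ as a root of
$\tb_{f,y}(-s)$ is the nilpotency order of $E-\alpha$ on
$\Gr^G_0M^\alpha_y$, and
$$
R_\alpha=\Supp\Gr^G_0M^\alpha.
\leqno(1.1.2)
$$

The filtration $\tV$ is induced by $V$ on $\cO_X=\Gr^F_0\tB_f$. Its
relation with the multiplier ideals is due to \cite{BS}. We have
$$
\Gr^F_kM^\alpha=\Gr_{\tV}^{\alpha+k}\cO_X,
\leqno(1.1.3)
$$
and $\partial_i=\partial/\partial x_i$ acts from $\Gr^F_{k-1}$ to
$\Gr^F_k$ as the multiplication by $-\partial_if$.

The generalized eigenspaces of $E$ give a decomposition
$\tB_f/V^{>\alpha}\tB_f=\bigoplus_{\beta\le\alpha}M^\beta$, and hence a
$\cD_X[E]$-linear map
$$
\pi_\alpha:\tB_f\to M^\alpha,
$$
which extends the projection $V^\alpha\tB_f\to M^\alpha$. It does not
preserve $F$ in general. However $\pi_\alpha(G_0\tB_f)=G_0M^\alpha$,
because $G_0\tB_f$ is stable by $E$.

A vector field $\xi$ with $\xi f=f$ will be called an {\it Euler field}.
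By (1.1.1),
$$
(\xi+E)(g\tau^j\delta)=(\xi g-jg)\tau^j\delta.
$$
Thus $\xi+E$ preserves both $F$ and $V$. If an Euler field exists, it
follows that $\cD_XF_p\tB_f$ and $\cD_XF_pM^\alpha$ are stable by $E$,
and that
$$
G_0M^\alpha=\textstyle\sum_{0\le j<\alpha}\cD_X\,\pi_\alpha(\tau^{-j}\delta).
\leqno(1.1.4)
$$

\msn
{\bf 1.2.~Hodge modules.}
We say that a filtered left $\cD_X$-module $(M,F)$ is {\it of Hodge
type} if, up to a shift of $F$, it is a direct factor of the filtered
module underlying a mixed Hodge module. The $(M^\alpha,F)$ are examples.
We need the following properties, see \cite[3.2, 5.1]{S88} and
\cite[Sect.~2]{S90}.

\smallskip
(i) $\Gr^FM$ is a Cohen--Macaulay $\Gr^F\cD_X$-module of dimension $n$.

\smallskip
(ii) Let $U$ be the filtration of Kashiwara and Malgrange on $M$ along a
coordinate hyperplane $\{x_1=0\}$, indexed so that $\partial_1x_1-a$ is
nilpotent on $\Gr_U^aM$. Then $(\Gr_U^aM,F)$ is of Hodge type on
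$\{x_1=0\}$ for $a\in[0,1]$, and
$$
\aligned
x_1&:F_pU^aM\buildrel\sim\over\to F_pU^{a+1}M&&(a>0),\\
\partial_1&:F_p\Gr_U^{a+1}M\buildrel\sim\over\to F_{p+1}\Gr_U^aM&&(a<0).
\endaligned
\leqno(1.2.1)
$$

(iii) Let $H\subset M_x$ be the subspace annihilated by the maximal
ideal. The largest submodule of $M$ supported at $x$ is
$H\otimes\bC[\partial]$, where
$\bC[\partial]=\bC[\partial_1,\dots,\partial_n]$, and the induced
filtration on it is
$F_p=\bigoplus_\nu F_{p-|\nu|}H\otimes\partial^\nu$. If $M=M^\beta$,
then $N=E-\beta$ comes from a morphism of mixed Hodge structures of type
$(-1,-1)$, so that
$$
N(H)\cap F_pH=N(F_{p-1}H).
\leqno(1.2.2)
$$

\msn
{\bf 1.3.~Trivial and conical functions.}
Let $S$ be a locally closed submanifold of $X$, and $y\in S$.

We say that $f$ is {\it trivial along $S$ at $y$} if there is an
isomorphism $(X,y)\simeq(X',0)\times(S,y)$, taking $S$ to
$\{0\}\times S$, under which $f$ is the pull-back of a function on $X'$.
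This always holds if $S$ is a point.

We say that $f$ is {\it conical along $S$ at $y$} if there are
coordinates centered at $y$ and rational numbers $w_i\ge0$ such that
$\sum_iw_ix_i\partial_i$ is an Euler field which vanishes on $S$. This
depends only on $D$: for $uf$ with $u$ a unit, use the coordinates
$u^{w_i}x_i$.

In condition $(c)$ we require one of these properties at each point of
each of the given submanifolds. Both properties pass from $S$ to any
submanifold of $S$ through $y$.

A divisor which is locally conical along a stratification in the sense
of \cite[1.2]{S07} satisfies $(a)$ and $(c)$, since a normal crossing
divisor is conical along its natural strata. Next, assume that $D$ is
strongly Euler-homogeneous, that is, each $y\in D$ has an Euler field
$\xi_y$ vanishing at $y$. If $\eta f=gf$, then $\eta-g\xi_y$ annihilates
$f$ and has the same value at $y$ as $\eta$. Integrating such fields, we
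see that $f$ is trivial along the logarithmic strata \cite{KS} of $D$.
So $(a)$ and $(c)$ hold if these strata are locally finite in number.

\sect{2. Local cohomology of Hodge modules}
{\bf 2.1.~Notation.}
Let $Z=\{g_1=\dots=g_r=0\}\subset X$. For a complex $C$ of
$\cO_X$-modules, $\cH^j_{[Z]}(C)$ denotes the algebraic local
cohomology, that is, the cohomology of the \v{C}ech complex
$$
C\otimes_{\cO_X}\textstyle\bigotimes_{i}\bigl[\cO_X\to\cO_X[g_i^{-1}]\bigr].
$$
For an $\cO_X$-module $A$, we regard $A\otimes_{\cO_X}\cD_X$ as a right
$\cD_X$-module, and we take its local cohomology for the resulting
$\cO_X$-module structure. The left and right localizations of $\cD_X$ by
a function coincide, and $\cD_X$ is flat over $\cO_X$. So we have for an
$\cO_X$-linear complex $A$
$$
\cH^j_{[Z]}(A\otimes_{\cO_X}\cD_X)=\cH^j_{[Z]}(A)\otimes_{\cO_X}\cD_X.
\leqno(2.1.1)
$$

For a filtered left $\cD_X$-module $(M,F)$, let $(\DR(M),\nabla)$ be the
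de Rham complex, placed in degrees $-n,\dots,0$ and filtered by
$$
F_p\DR(M)^j=\Omega_X^{n+j}\otimes_{\cO_X}F_{p+j}M.
$$
Then $K(M):=\bigoplus_p\Gr^F_p\DR(M)$ is an $\cO_X$-linear complex. In
coordinates it is the Koszul complex of $\partial_1,\dots,\partial_n$ on
$\Gr^FM$.

We say that an endomorphism $L$ of a complex vector space {\it has
eigenvalues $\le\beta$} (resp. $<\beta$) if every vector is annihilated
by $q(L)$ for some nonzero polynomial $q$ whose roots are rational
numbers $\le\beta$ (resp. $<\beta$). This property is stable by
subquotients, extensions and inductive limits.

\msn
{\bf 2.2.~Lemma.}
{\it If $(M,F)$ is of Hodge type and $y\in X$, then
$\cH^j_{[y]}(K(M))=0$ for $j<0$.}

\msn
{\it Proof.}
Take coordinates centered at $y$. By 1.2\,(i), the Koszul cochain
complex of the $2n$ elements $x_i,\partial_i$ on $\Gr^FM_y$ has no
cohomology in degrees $<n$. After a shift by $n$, this complex computes
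${\rm Ext}^j_{\cO_{X,y}}(\bC,K(M)_y)$. Hence
${\rm Ext}^j_{\cO_{X,y}}(\cO_{X,y}/{\mathfrak m}_y^r,K(M)_y)=0$ for
$j<0$ and all $r$, and we pass to the limit over $r$.

\msn
{\bf 2.3.~Lemma.}
{\it Let $X$ be a polydisk, $\xi=\sum_iw_ix_i\partial_i$ with
$w_i\in\bQ_{\ge0}$, and $Y$ the zero locus of $\xi$. Let $(M,F)$ be of
Hodge type. Let $E$ be a $\cD_X$-linear endomorphism of $M$ such that
$E-\beta$ is nilpotent, where $\beta\in\bQ$, and $\xi+E$ preserves $F$.
Then the operator
$$
L=\Lie_\xi\otimes1+1\otimes(\xi+E)
$$
has eigenvalues $\le\beta$ on $\cH^j_{[Y]}(K(M))_0$ for every $j$.}

\msn
{\it Proof.}
By Cartan's formula, $L=\nabla\iota_\xi+\iota_\xi\nabla+E$ on $\DR(M)$,
where $\iota_\xi$ is the interior product. So $L$ commutes with $\nabla$.
It preserves $F$, hence it acts on $K(M)$, and on its localizations by
the Leibniz rule.

We use induction on the number of nonzero weights. If $\xi=0$, then
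$L=E$ and the assertion is clear. So assume $w_1>0$. Put
$X_1=\{x_1=0\}$, and let $U$ be as in 1.2\,(ii). It is preserved by $E$
and $\xi$. For a filtered subquotient $N$ of $M$ stable by
$\partial_2,\dots,\partial_n$, let $K'(N)$ be the graded de Rham complex
of $N$ in the variables $x_2,\dots,x_n$. On $\Gr_U^aM$ we have
$$
\xi+E=\textstyle\sum_{i\ge2}w_ix_i\partial_i+E',\qquad
E':=E+w_1x_1\partial_1.
$$
Here $E'$ is $\cD_{X_1}$-linear, and $E'-\beta-w_1(a-1)$ is nilpotent.
By the inductive hypothesis, we get for $a\in[0,1]$:
$$
\text{$L$ has eigenvalues $\le\beta+w_1(a-1)$ on
$\cH^j_{[Y]}(K'(\Gr_U^aM))_0$.}
\leqno(2.3.1)
$$

Filter $K(M)$ by the subcomplexes
$$
U^aK=\bigl[K'(U^{a+1}M)\buildrel{\partial_1}\over\longrightarrow
K'(U^aM)\,dx_1\bigr].
$$
This filtration is exhaustive, and $\Gr_U^aK$ is acyclic for $a<0$ by
(1.2.1). So we may replace $K(M)$ with $U^0K$. Up to shifts of degree,
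the latter is a successive extension of the four $L$-stable complexes
$$
K'(\Gr_U^1M),\quad K'(\Gr_U^0M)\,dx_1,\quad
K'(U^{>1}M),\quad K'(U^{>0}M)\,dx_1.
$$
The assertion holds for the first two by (2.3.1), since $dx_1$ has
weight $w_1$. By (1.2.1), $x_1$ is injective on $\Gr^FU^{>0}M$ with
image $\Gr^FU^{>1}M$. So the last two complexes are isomorphic,
compatibly with $L$, and it remains to treat $A=K'(U^{>0}M)\,dx_1$.

Since $x_1$ is injective on $A$ and $Y\subset X_1$, we have
$\cH^j_{[Y]}(A)=\cH^{j-1}_{[Y]}(A[x_1^{-1}]/A)$. The complex
$A[x_1^{-1}]/A$ is an increasing union of finite successive extensions
of the complexes
$$
x_1^{-k}K'(\Gr_U^aM)\,dx_1\qquad(k\ge1,\ 0<a\le1).
$$
By (2.3.1), the eigenvalues of $L$ on their local cohomology are at most
$$
\beta+w_1(a-1)-kw_1+w_1=\beta+w_1(a-k)\le\beta.
$$
This proves the lemma.

\sect{3. Comparison of the filtrations $F$ and $G$}
{\bf 3.1.~Truncated de Rham complexes.}
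Fix $\alpha\in\bQ_{>0}$ and assume $(a)$. Put
$$
Q=\tB_f/V^\alpha\tB_f,\qquad K_p=F_p\DR(Q),\qquad
C_p=K_p\otimes_{\cO_X}\cD_X.
$$
The terms of $K_p$ are coherent $\cO_X$-modules, and its differentials
are differential operators. A differential operator $A\to A'$ between
$\cO_X$-modules induces functorially a morphism of right $\cD_X$-modules
$A\otimes\cD_X\to A'\otimes\cD_X$, see \cite{S89}. So the $C_p$ form an
increasing sequence of complexes of right $\cD_X$-modules. Their union
is the standard resolution of $\omega_X\otimes Q$, with augmentation
$a\otimes P\mapsto aP$.

Since $F_p\tB_f\subset V^{>-p}\tB_f$, we have $K_p=0$ for $p\ll0$, and
$V$ induces a finite filtration on $K_p/K_{p-1}$. Therefore:

\smallskip\noindent
(3.1.1)\quad $C_p$ and $C_p/C_{p-1}$ are finite successive extensions of
complexes of the form $\Gr^F_{p'}\DR(M^\beta)\otimes\cD_X$ with
$\beta<\alpha$.

\smallskip
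We define a morphism of right $\cD_X$-modules
$$
\varepsilon_p:\cH^0(C_p)\to\omega_X\otimes(M^\alpha/\cD_XF_pM^\alpha),
\qquad a\otimes P\mapsto\pi_\alpha(\widetilde a)P,
$$
where $\widetilde a\in\omega_X\otimes F_p\tB_f$ lifts
$a\in\omega_X\otimes F_pQ$. The lift does not matter, since
$\pi_\alpha(F_pV^\alpha\tB_f)=F_pM^\alpha$. A boundary of $C_p$ lifts to
a boundary of $F_p\DR(\tB_f)\otimes\cD_X$, which is annihilated by the
augmentation. So $\varepsilon_p$ is well defined. We also write
$\varepsilon_p$ for its composition with
$\cH^0_{[Z]}(C_p)\to\cH^0(C_p)$. These maps are compatible with the
passage from $p$ to $p+1$.

\msn
{\bf 3.2.~Action of Euler fields.}
Let $\xi$ be an Euler field on an open subset of $X$. The operator
$$
L_\xi=\Lie_\xi\otimes1+1\otimes(\xi+E)=\nabla\iota_\xi+\iota_\xi\nabla+E
$$
on $\DR(Q)$ commutes with $\nabla$, and preserves $F$ and $V$. It
induces a $\cD_X$-linear endomorphism of $C_p$, compatible with (3.1.1),
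which is given by
$$
L_\xi(a\otimes P)=(L_\xi a)\otimes P+a\otimes\xi P.
\leqno(3.2.1)
$$
For $a\in\omega_X\otimes\tB_f$ we have $L_\xi a+a\xi=Ea$ by the
definition of the right $\cD_X$-module structure. Hence $L_\xi$ induces
$E$ on $\omega_X\otimes Q$, and
$$
\varepsilon_p\circ L_\xi=E\circ\varepsilon_p.
\leqno(3.2.2)
$$
Call a nonzero polynomial $q$ {\it admissible} if its roots are rational
numbers $<\alpha$. Then $q(E)$ is invertible on the target of
$\varepsilon_p$.

If $\xi'$ is a second Euler field and $\iota=\iota_{\xi-\xi'}$, then
$L_\xi-L_{\xi'}=\nabla\iota+\iota\nabla$ and
$\iota(K_p^j)\subset K_{p+1}^{j-1}$. Moreover
$$
L_\xi^r-L_{\xi'}^r=\textstyle\sum_{i+j=r-1}L_\xi^i(L_\xi-L_{\xi'})L_{\xi'}^j,
$$
where $L_\xi$ and $L_{\xi'}$ preserve $F$. So we get for any polynomial
$q$:
$$
q(L_\xi)-q(L_{\xi'}):C_p\to C_{p+1}\quad\text{is homotopic to zero.}
\leqno(3.2.3)
$$

From now on $\xi$ denotes the Euler field given by $(a)$. The following
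proposition is the main step of the proof.

\msn
{\bf 3.3.~Proposition.}
{\it Let $(Z,y)$ be a germ of a submanifold along which $f$ is trivial
or conical, and let $c\in\cH^0_{[Z]}(C_p)_y$. Then

\noindent
{\rm(i)} there is an admissible $q$ such that $q(L_\xi)c$ maps to zero in
$\cH^0_{[Z]}(C_{p+1})_y$;

\noindent
{\rm(ii)} $\varepsilon_p(c)=0$.}

\msn
{\it Proof in the conical case.}
Let $\xi'=\sum_iw_ix_i\partial_i$ be as in 1.3, let $Y\supset Z$ be its
zero locus, and let $I$ be the ideal of $Y$. We claim that $L_{\xi'}$ has
eigenvalues $<\alpha$ on $\cH^j_{[Y]}(C_p)_y$ for all $j$. By (3.1.1)
and (2.1.1), it is enough to show this for the operator (3.2.1) on
$B\otimes\cD_{X,y}$, where
$$
B=\cH^j_{[Y]}(\Gr^F_{p'}\DR(M^\beta))_y,\qquad\beta<\alpha.
$$
The module $B$ is the union of the $L_{\xi'}$-stable submodules
$B_r=\{b:I^rb=0\}$. Since $\xi'\in I\cD_X$, the second term of (3.2.1)
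vanishes on $(B_r/B_{r-1})\otimes\cD_{X,y}$. So the claim follows from
Lemma~2.3.

The operator $L_{\xi'}$ on $C_p$ is $\cO_X$-linear. By the spectral
sequence
$$
\cH^i_{[Z]}\cH^j_{[Y]}(C_p)\Rightarrow\cH^{i+j}_{[Z]}(C_p),
$$
it has eigenvalues $<\alpha$ also on $\cH^0_{[Z]}(C_p)_y$. Thus
$q(L_{\xi'})c=0$ for an admissible $q$. Now (i) follows from (3.2.3),
and (ii) follows from (3.2.2) applied to $\xi'$.

\msn
{\it Proof in the trivial case.}
We have
$$
\varinjlim{}_r\,\cH^0_{[Z]}(C_r)=\cH^0_{[Z]}(\omega_X\otimes Q)
\subset\omega_X\otimes Q,
$$
and $L_\xi$ acts on this by $E$, which has eigenvalues $<\alpha$.
Replacing $c$ with $q(L_\xi)c$ for an admissible $q$, we may assume that
$c$ maps to zero in the limit. By (3.2.2) it is enough to show for such
a $c$ that it maps to zero in $\cH^0_{[Z]}(C_{p+1})_y$, and that
$\varepsilon_p(c)=0$.

Write $X=X'\times Z$, where $f$ is the pull-back of $f'$ on $X'$, and
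put $m=\dim Z$. Let $K'_p$, $C'_p$ be the complexes of 3.1 for $f'$.
Since $(\tB_f;F,V)$ is the pull-back of $(\tB_{f'};F,V)$, the complex
$C_p$ is the total complex of the external products
$$
C'_{p-j}\boxtimes(\Omega_Z^{m-j}\otimes\cD_Z)[j]\qquad(0\le j\le m).
$$
Put $S_j=(\Omega_Z^{m-j}\otimes\cD_Z)_y$. With its differential
$d_S:S_j\to S_{j-1}$, this is a resolution of $\omega_{Z,y}$.

Let $A_p$ be the stalk at $0$ of the \v{C}ech complex of $C'_p$ for
$\{0\}\subset X'$. Then $A=\bigoplus_pA_p$ is a bounded complex of graded
$\bC[z]$-modules, where $z:A_p\to A_{p+1}$ is the natural map. Put
$H^i_p=H^i(A_p)$. By Lemma~2.2 on $X'$, together with (3.1.1) and
(2.1.1),
$$
H^i_p=0\ \ \text{for}\ i<0,\qquad
z:H^0_p\to H^0_{p+1}\ \ \text{is injective.}
\leqno(3.3.1)
$$
The external product with $S_j$ is exact. It coincides with
$\otimes_\bC S_j$ on modules whose elements are annihilated by powers of
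the maximal ideal of $\cO_{X',0}$, and the $H^i_p$ are of this kind.
Hence, compatibly with the transition maps,
$$
\cH^0_{[Z]}(C_p)_y=H^0(T_p(A)),\qquad
T_p(A):=\textstyle\bigoplus_jA_{p-j}\otimes_\bC S_j[j],
$$
where $T_p(A)$ has the differential $d_A\otimes1\pm z\otimes d_S$.

The functors $T_p$ preserve quasi-isomorphisms. The category of graded
$\bC[z]$-modules has homological dimension $1$, so $A$ is isomorphic in
the derived category to the sum of its shifted cohomology modules. We
may therefore represent $c$ by a sum $\sum_{i\ge0}c_i$, where
$$
c_i\in H^i_{p-i}\otimes S_i,\qquad(z\otimes d_S)c_i=0.
$$
Its image in $T_{p+1}$ is $\sum_i(z\otimes1)c_i$.

For $i\ge1$, the element $(z\otimes1)c_i$ of $(zH^i_{p-i})\otimes S_i$
is annihilated by $1\otimes d_S$. By the exactness of $S_\bullet$ at
$S_i$, we get
$$
(z\otimes1)c_i=(z\otimes d_S)c'_i\quad\text{for some}\quad
c'_i\in H^i_{p-i}\otimes S_{i+1}.
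\leqno(3.3.2)
$$
For $i=0$, the image of $c_0$ in $H^0_p\otimes\omega_{Z,y}$ is zero by
(3.3.1), because $c$ vanishes in the limit. So $c_0=(1\otimes d_S)c'_0$,
and (3.3.2) holds in this case too. As $p-i=(p+1)-(i+1)$, each $c'_i$ is
a cochain of $T_{p+1}$. This proves (i).

For (ii), let $\widehat C_p\supset C_p$ be the total complex of the
$C'_p\boxtimes(\Omega_Z^{m-j}\otimes\cD_Z)[j]$. It has the same term in
degree $0$ as $C_p$. The vector fields in the direction of $Z$ preserve
$F_p\tB_f$, so the argument in 3.1 shows that $\varepsilon_p$ factors
through $\cH^0(\widehat C_p)$. As above,
$\cH^0_{[Z]}(\widehat C_p)_y=H^0_p\otimes\omega_{Z,y}$, and this injects
into the limit by (3.3.1). So $c$ maps to zero in it, and
$\varepsilon_p(c)=0$. This finishes the proof of Proposition~3.3.

\msn
{\bf 3.4.~Proof of Theorem~2.}
Let $v=dx_1\wedge\dots\wedge dx_n\otimes\tau^{-j}\delta$ with $j\ge0$,
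and let $v_k$ be the class of $\pi_\alpha(v)$ in
$\omega_X\otimes(M^\alpha/\cD_XF_kM^\alpha)$. As a section of a coherent
$\cD_X$-module, it has analytic support. By (1.1.4) we have to show that
the germ of this support at $x$ has dimension $<d-k$ for $0\le k\le d$.

We construct, by induction on $k$, an analytic germ
$Z_k\subset\Sigma_\alpha$ at $x$ with $\dim Z_k\le d-k$, an element
$c_k\in\cH^0_{[Z_k]}(C_k)_x$, and an admissible polynomial $q_k$ such
that
$$
\varepsilon_k(c_k)=q_k(E)v_k.
\leqno(3.4.1)
$$
The terms of $K_0$ are coherent and supported on $\Sigma_\alpha$, so
that $\cH^0_{[\Sigma_\alpha]}(C_0)=\cH^0(C_0)$. We take
$Z_0=\Sigma_\alpha$, $q_0=1$, and $c_0$ the class of $v\otimes1$.

Suppose $Z_k$, $c_k$, $q_k$ are constructed, with $k<d$. Choose a
neighborhood $W$ of $x$ on which $(c)$ holds, $c_k$ is represented by a
\v{C}ech cocycle satisfying (3.4.1), and the components of the germ $Z_k$
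have irreducible representatives. Let $Z^{(1)},\dots,Z^{(r)}$ be those of
dimension $d-k$. By $(c)$, some nonempty open subset of each $Z^{(i)}$
lies in one of the given submanifolds. So there is a smooth point
$y_i\in Z^{(i)}$ of $Z_k$ at which $f$ is trivial or conical along
$Z_k$. We apply Proposition~3.3\,(i) at these points and multiply the
polynomials. This gives an admissible $q$ such that the image $c'$ of
$q(L_\xi)c_k$ in $\cH^0_{[Z_k]}(C_{k+1})$ vanishes at $y_1,\dots,y_r$.

By bounding the orders of the poles and of the differential operators,
we write the \v{C}ech complex of $C_{k+1}$ as an inductive limit of
complexes of coherent $\cO_W$-modules. So $c'$ comes from a section of a
coherent $\cO_W$-module whose germs at the $y_i$ are zero. The support of
this section is analytic, and meets each $Z^{(i)}$ in a subset of smaller
dimension. By the Nullstellensatz and prime avoidance, the germ $c'_x$ is
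annihilated by some $h\in\cO_{X,x}$ which does not vanish identically on
any $Z^{(i)}$. Put $Z_{k+1}=Z_k\cap\{h=0\}$ and $q_{k+1}=qq_k$. By the
exact sequence
$$
\cH^0_{[Z_{k+1}]}(C_{k+1})_x\to\cH^0_{[Z_k]}(C_{k+1})_x\to
\cH^0_{[Z_k]}(C_{k+1})_x[h^{-1}],
$$
$c'_x$ lifts to an element $c_{k+1}$ of the first term. It satisfies
(3.4.1) by (3.2.2). This completes the construction.

Since $q_k(E)$ is invertible, (3.4.1) shows that $v_k$ is supported in
$Z_k$. If $k<d$, then $v_k$ vanishes at the points $y_i$ by
Proposition~3.3\,(ii), so its support has dimension $<d-k$. If $k=d$,
then $Z_d\subset\{x\}$. Since $f$ is trivial along a point,
Proposition~3.3\,(ii) gives $v_d=0$. Theorem~2 is proved.

\msn
{\bf 3.5.~Proof of Theorem~1.}
Put $k_0=\max(d-e,0)$. Suppose that
$\cD_XF_{k_0}M^\alpha=\cD_XF_{-1}M^\alpha$ at $x$. By coherence this
holds near $x$. Then $\cD_XF_{k_0}M^\alpha\subset G_{-1}M^\alpha$, and
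Theorem~2 together with (1.1.2) gives
$$
e=\dim_xR_\alpha<d-k_0\le e,
$$
which is absurd. So there is $k\in[0,k_0]$ such that $F_kM^\alpha_x$ is
not contained in $\cD_{X,x}F_{k-1}M^\alpha_x$. In particular
$$
\Gr^F_kM^\alpha_x\ne\textstyle\sum_i\partial_i\,\Gr^F_{k-1}M^\alpha_x.
$$
By (1.1.3), this says that $\alpha+k$ is a primitive microlocal jumping
coefficient.

\msn
{\bf 3.6.~Proof of Corollary~1.}
Write $\alpha=\beta+i$ with $\beta\in(0,1]$ and $i\in\bZ_{\ge0}$, so
that $p=n-1-i$. By \cite[4.1--3]{S07} we have
$$
H^{n-1}(F_x,\bC)_\lambda=\cH^0\DR(\Gr_V^\beta\cB_f)_x,
$$
and $\tP^{\,p}$ is the image of
$\omega_{X,x}\otimes\tau^i\,\Gr_V^\alpha(\cD_X[s]\delta)_x$. The natural
filtered morphism $\Gr_V^\beta\cB_f\to M^\beta$ underlies the canonical
morphism from the nearby to the vanishing cycles \cite[1.5]{MSS}. As
$n\ge2$, it identifies the above cohomology with
$\cH^0\DR(M^\beta)_x$, together with its Hodge filtration. It sends
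$\tau^i\,\Gr_V^\alpha(\cD_X[s]\delta)$ into $\tau^iG_0M^\alpha$, which
is contained in $\cD_XF_{i+d}M^\beta$ by Theorem~2. So $\tP^{\,p}$ lies
in the image of $\omega_{X,x}\otimes F_{i+d}M^\beta_x$.

The Hodge structure on the Milnor cohomology is given by the functor
$\cH^0i_x^*$, where $i_x:\{x\}\to X$, see \cite[3.5]{S07}. The adjunction
morphism $M^\beta\to i_{x*}\cH^0i_x^*M^\beta$ preserves $F$. With our
indexing, this means that $\omega_{X,x}\otimes F_jM^\beta_x$ maps into
$F^{n-1-j}$. Taking $j=i+d$, we get the assertion.

\sect{4. Case of a zero-dimensional cosupport}
{\bf 4.1.~A bifiltered basis.}
Assume $\alpha<\ta_{f,y}$ for $y\ne x$ near $x$. We refine the argument
of \cite[3.3]{S07} so as to keep track of $F$. Put
$$
\oB=(\tB_f/V^{>\alpha}\tB_f)_x,\qquad A=\cD_{X,x}F_0\oB.
$$
For $\beta\le\alpha$, let $H^\beta\subset M^\beta_x$ be as in
1.2\,(iii). The sheaf $F_0M^\beta$ is supported at $x$, so it is
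contained in $H^\beta\otimes\bC[\partial]$. Choose a basis of
$F_0H^\beta$ compatible with $F$. Lift each basis vector of level $p\le0$
to an element $u\in F_pV^\beta\oB$, and write $p(u)=p$,
$\beta(u)=\beta$.

By 1.2\,(iii), the classes of the elements $\partial^\nu u$ in
$\Gr^F_{p(u)+|\nu|}M_x^{\beta(u)}$ are linearly independent, and they
span $\Gr^F_pM^\beta_x$ for $p\le0$ and $\beta\le\alpha$. Both
filtrations are finite on $F_0\oB$, so the $\partial^\nu u$ with
$p(u)+|\nu|\le0$ form a basis of $F_0\oB$. Since
$A=\bC[\partial]F_0\oB$, all the $\partial^\nu u$ form a basis of $A$,
which is compatible with the two filtrations induced from $\oB$. It
follows that
$$
\Gr_V^\beta A=F_0H^\beta\otimes\bC[\partial],\qquad
A\cap F_1\oB=F_0\oB+\textstyle\sum_i\partial_iF_0\oB.
\leqno(4.1.1)
$$
Moreover, $\Gr^F_0\oB=\cO_{X,x}/\tV^{>\alpha}\cO_{X,x}$ has the basis
formed by the $\partial^\nu u$ with $p(u)+|\nu|=0$. The image of
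$(\partial f)$ is $\sum_i\partial_i\Gr^F_{-1}\oB$, which is spanned by
those with $\nu\ne0$. Thus
$$
\mu_\beta=\dim\Gr^F_0H^\beta\quad\text{for}\ \beta\le\alpha.
\leqno(4.1.2)
$$

\msn
{\bf 4.2.~Proof of Theorem~3.}
The image of $G_0\tB_{f,x}$ in $\oB$ is $A'=\bC[E]A$, and
$\Gr_V^\beta A'=G_0M^\beta_x$ for $\beta\le\alpha$. The isomorphism
$\tau^j:M^\beta\to M^{\beta-j}$ shifts both $F$ and $G$ by $j$. Using
(4.1.1--2), we see that the lengths of $\Gr_V^\beta A$ and
$\Gr_V^\beta A'$ are respectively
$$
\textstyle\sum_{j\ge0}\mu_{\beta-j}\quad\text{and}\quad
\sum_{j\ge0}\nu_{\beta-j}.
$$
Since $A\subset A'$, we have $\mu_\beta=\nu_\beta$ for all
$\beta\le\alpha$ if and only if $A=A'$.

Now $A$ is generated by the $\tau^{-j}\delta$ for $j\ge0$, it is stable
by $\tau^{-1}$, and $E\tau^{-j}=\tau^{-j}(E+j)$. So $A=A'$ if and only
if the class of $E\delta=f\tau\delta$ belongs to $A$. By (4.1.1), this
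means that its class in
$$
\Gr^F_1\oB=\cO_{X,x}/\tV^{>\alpha+1}\cO_{X,x}
$$
lies in the image of $(\partial f)$. This is condition (0.1).

Assume that it holds, and let $\beta\le\alpha$. Then
$G_pM^\beta_x=F_pH^\beta\otimes\bC[\partial]$ for $p=0$, and also for
$p=-1$ by the same equality for $\beta-1$. Hence $N=E-\beta$ preserves
$F_0H^\beta$ and $F_{-1}H^\beta$. By (1.2.2),
$$
N(F_0H^\beta)\subset N(H^\beta)\cap F_0H^\beta=N(F_{-1}H^\beta)
\subset F_{-1}H^\beta.
$$
So $N=0$ on $\Gr^G_0M^\beta_x$, and the multiplicity of $\beta$ is at
most $1$. This proves Theorem~3.

\sect{5. Optimality of the bound}
{\bf 5.1.~A hyperplane arrangement.}
Let $r\ge2$, let $\ell>r^2$ be a prime, and put $a=\ell-r$. Consider
$$
g=x_1^ax_2\cdots x_r(x_1+\dots+x_r),\qquad\gamma=r/\ell.
$$
The polynomial $g$ has degree $\ell$, and its divisor has normal
crossings outside $0$. Since $1/a<\gamma<1$, we have
$\Sigma_\gamma=\{x_1=0\}$, which has dimension $r-1$. We show that
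$\gamma$ is a root of $\tb_{g,0}(-s)$, and that $\gamma+k$ is not a
microlocal jumping coefficient for any integer $k<r-1$.

The first assertion is an instance of the $n/d$-conjecture (see
\cite{DY}), but it is easy to check directly. Put
$\phi=\exp(-\sum_ix_i)$. Dirichlet's integral gives
$$
I(s):=\int_{\bR_{>0}^r}g^s\phi\,dx=
\frac{\Gamma(as+1)\,\Gamma(s+1)^{r-1}\,\Gamma(\ell s+r)}
{\Gamma((\ell-1)s+r)},
$$
which has a pole at $s=-\gamma$. By homogeneity there is an equation
$b_{g,0}(s)g^s=P(s)g^{s+1}$ with polynomial coefficients. Since $g$
vanishes on the boundary of the domain, integration by parts gives
$b_{g,0}(s)I(s)=\int g^{s+1}(P(s)^*\phi)\,dx$ for ${\rm Re}\,s\gg0$. The
right-hand side is holomorphic for ${\rm Re}\,s>-1$. So
$b_{g,0}(-\gamma)=0$.

For the second assertion, put $\lambda=\exp(-2\pi i\gamma)$. It is a
primitive $\ell$-th root of unity, whereas the monodromy eigenvalues
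outside $0$ are $a$-th roots of unity. So $M^\gamma$ and $M^{1-\gamma}$
are supported at $0$. They are the direct images of the eigenspaces
$H_\lambda$ and $H_{\bar\lambda}$ of $H^{r-1}(F_0,\bC)$, and the
corresponding eigenspaces in the other degrees vanish. Each has
dimension $1$, since the complement of $r+1$ general hyperplanes in
$\bP^{r-1}$ has Euler characteristic $\pm1$. Hence the monodromy is
semisimple on these two modules. As the weight filtration on them is the
monodromy filtration, $H_\lambda\oplus H_{\bar\lambda}$ is pure of
weight $r-1$.

Blowing up the origin, we see that $|x_1^{a-r}|^2/|g|^{2t}$ is locally
integrable at $0$ if and only if
$$
\ell t<a,\qquad at<a-r+1,\qquad t<1.
$$
At $t=a/\ell$ the last two inequalities hold, because
$a^2/\ell=a-r+r^2/\ell$. So $1-\gamma=a/\ell$ is a jumping coefficient,
that is, $F_0M^{1-\gamma}\ne0$. Thus $H_{\bar\lambda}$ has Hodge type
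$(r-1,0)$, and $H_\lambda$ has type $(0,r-1)$. This means that
$F_kM^\gamma=0$ for $k<r-1$, and we conclude by (1.1.3).

\msn
{\bf 5.2.~Proof of Proposition~1.}
Take $r=d-e+1$ in 5.1, and put $m=n-d-1$. For a large prime $\ell'$, let
$$
f=g(x)+y_1^{\ell'}+\dots+y_m^{\ell'}\quad\text{on}\ \
\bC^r\times\bC^m\times\bC^e,\qquad\alpha=\gamma+m/\ell'<1.
$$
If $m>0$, we use the Thom--Sebastiani theorems. For a sum of two
Euler-homogeneous functions in separate variables, the roots of the
reduced $b$-function are the sums of those of the two summands
\cite[Theorem~0.8]{S94}. The same holds for the microlocal jumping
coefficients \cite[Corollary~2.3]{MSS}.

The minimal exponent of $\sum_iy_i^{\ell'}$ is $m/\ell'$. Hence $\alpha$
is a root at each point of $\{0\}\times\{0\}\times\bC^e$, and
$\Sigma_\alpha=\{x_1=0,\,y=0\}$ has dimension $d$. Condition $(a)$ is
clear, and $(c)$ holds because $g$ is trivial along the strata of the
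arrangement, see 1.3.

Suppose that $\alpha+k$ is a microlocal jumping coefficient, with
$k\in\bZ$. Then $\alpha+k=\beta+\beta'$, where
$\beta\in\frac1{a\ell}\bZ$ is a microlocal jumping coefficient of $g$,
and $\beta'\in\frac1{\ell'}\bZ$ satisfies $\beta'\ge m/\ell'$. (Take
$\beta'=0$ if $m=0$.) As $\ell'$ is prime to $a\ell$, the number
$j=\beta'-m/\ell'$ is a nonnegative integer. Since $\beta=\gamma+k-j$,
we get $k\ge r-1=d-e$ from 5.1. Finally $\dim_0R_\alpha\ge e$, and
equality holds by Theorem~1. If $m\ge1$, the critical locus of $f$ has
codimension $\ge2$, so $f$ is reduced. This proves Proposition~1.

\msn
{\bf 5.3.~Remarks.}
(i) Condition $(c)$ cannot be omitted in Theorem~1. Take the example
$f=x^5+y^4+x^3y^2z$ of \cite[3.4\,(i)]{S07}, with $\alpha=11/20$. It
satisfies $(a)$, and both $\Sigma_\alpha$ and $R_\alpha$ are the
$z$-axis. So $d=e$, but $\alpha$ is not a jumping coefficient.

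\medskip
(ii) Conditions $(a)$ and $(c)$ imply that each
$y\in\Sigma_\alpha\setminus\{x\}$ near $x$ has an Euler field, and in the
conical case one which vanishes at $y$. It is natural to ask whether
Theorems~1 and 2 hold for every strongly Euler-homogeneous $f$. We have
not proved this. The case which Proposition~3.3 does not cover is that
of a stratum along which $f$ has moduli and is not conical.

\end{document}
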